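\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\W}{\mathfrak W}
\newcommand{\RR}{\mathfrak R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Division of arbitrary points on jacobians]{Division of arbitrary points on hyperelliptic and superelliptic jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CC:y^2=f(x)$ be a hyperelliptic curve of degree $2g+1$ over an algebraically closed field in which $2\ne0$, and let $J$ be its jacobian. Zarhin found explicit formulas for the halves of those points of $J$ that lie on $\CC$. We give closed formulas for the Mumford representations of all halves of \emph{every} point of $J$. They involve determinants of order at most $g$, built from linear forms in $2g+1$ square roots. We also divide every point of the jacobian of $y^n=f(x)$ by $1-\zeta$, which Arul did for points of the curve. Finally, we divide by any integer $N\ge3$ that is invertible in the field. The Mumford representation of $\fb/N$ is a weighted mean of those of the $N$-torsion points, with explicit radicals as weights. We determine exactly when the total weight vanishes, and recover those solutions by specialization.
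\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field. Suppose for the moment that $2\ne0$ in $K$. Fix $g\ge1$ and distinct $\alpha_1,\dots,\alpha_{2g+1}\in K$, and consider the genus $g$ curve
$$\CC:\ y^2=f(x)=\prod_{i=1}^{2g+1}(x-\alpha_i).$$
Its point at infinity $\infty$ provides an embedding of $\CC$ into the jacobian $J$. A point $\fa\in J(K)$ is recorded by its Mumford representation $(U_\fa,V_\fa)$, a pair of polynomials in $x$. The theta divisor $\Theta\subset J$ is the locus where $\deg U_\fa<g$.

A point $\fb\in J(K)$ has $2^{2g}$ halves. An algorithm of Stoll \cite[Sect.~5]{Stoll} computes them by solving polynomial congruences; for genus $2$ see also \cite{MPR}. When $\fb=(a,b)$ lies on $\CC$, Zarhin \cite[Th.~3.2]{Z1} wrote the halves in closed form, using the square roots $\sqrt{a-\alpha_i}$. Arul \cite{Arul} extended this to division by $1-\zeta$ on superelliptic jacobians, again for points of the curve. Both sets of formulas are thus confined to a curve in a $g$-dimensional variety. In particular, Zarhin's formulas cannot be iterated: for $g>1$ no half of a nonzero point of $\CC$ lies on $\CC$ \cite[Th.~2.5]{Z1}.

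Our purpose is to remove the restriction $\fb\in\CC$, and then to replace $2$ by an arbitrary integer.

First, to any $\fb\ne0$ and any of the $2^{2g}$ admissible choices of square roots we attach an explicit matrix $(h_{kl})$ with $g$ rows. If $e$ is its rank, the corresponding half $\fa$ is given by
$$U_\fa=\frac{\det(xh_{kl}-h_{k,l+1})_{1\le k,l\le e}}{\det(h_{kl})_{1\le k,l\le e}},\qquad
V_\fa=\frac{\det(xh_{kl}-h_{k,l+1})_{2\le k\le e,\ 1\le l<e}}{\det(h_{kl})_{1\le k,l\le e}}$$
(Theorem \ref{main}). No general position hypothesis is imposed on $\fa$ or $\fb$. The halves of $0$ are classical \cite[Examples 2.1]{Z1}.

Second, Theorem \ref{super} gives determinantal formulas for all solutions of $(1-\zeta)\fa=\fb$, for all the curves treated by Arul and all points $\fb$ of their jacobians.

Third, for $N\ge3$ invertible in $K$ we solve $N\fa=\fb$ on a hyperelliptic jacobian by the formula
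$$(U_\fa,V_\fa)=\frac{\sum_T c_T\,(U_T,V_T)}{\sum_T c_T},\qquad T\in J[N]\setminus\Theta,$$
where $c_T$ is an explicit multiple of an $N$th root (Theorem \ref{byN}). The denominator vanishes exactly when $\fa$ or $\fb-\fa$ lies on $\Theta$. This never happens for all the solutions at once, and Corollary \ref{rest} supplies the missing ones. The points of $J[N]$ are part of the input here, just as the $\alpha_i$ are for $N=2$. Inseparable division is not considered.

Here is the plan. Section \ref{divisors} sets up notation and attaches radicals to the solutions. Sections \ref{two}, \ref{zeta} and \ref{secN} prove the three results and are independent of each other.

Several ingredients come from earlier work. The parametrizations by radicals (Lemmas \ref{radicals} and \ref{radicalsN}) are forms of the usual descent map \cite{PS,Schaefer}; for the action of $J[2]$ on the radicals of a point of $\CC$ see \cite{Z2}. The principle that halving becomes a linear problem once the radicals are chosen underlies Stoll's algorithm. For elliptic curves, a procedure that leads from $\ell$th roots to preimages under multiplication by $\ell$ is given in \cite{MPT}. Lemma \ref{riemann} is an algebraic version of a case of the generalized Riemann theta relation \cite{KP}, \cite[Ch.~II, \S6]{Tata1}. Determinants similar to those of Section \ref{secN} are used in \cite{SB} to express theta constants algebraically.

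\section{Divisors on superelliptic curves}\label{divisors}

Let $n,d\ge2$ be coprime integers with $n\ne0$ in $K$. Let $\CC$ be the smooth projective model of
$$y^n=f(x)=\prod_{i=1}^d(x-\alpha_i),$$
where the $\alpha_i$ are distinct, and let $J$ be its jacobian. The genus is $g=(n-1)(d-1)/2$. The map $x:\CC\to\mathbb P^1$ is totally ramified at $\W_0=\infty$ and at $\W_i=(\alpha_i,0)$ for $1\le i\le d$, and is unramified elsewhere. Put $R=K[x,y]/(y^n-f)$. For a rational function $\phi$ put $|\phi|=-\ord_\infty\phi$, so that $|x|=n$ and $|y|=d$. As usual, $L(E)$ is the Riemann--Roch space of a divisor $E$.

Fix a primitive $n$th root of unity $\zeta$. Let $\sigma(x,y)=(x,\zeta y)$ and $\phi^\sigma=\phi\circ\sigma^{-1}$. The endomorphism $1-\zeta$ of $J$ is by definition $1-\sigma$. It is surjective, because $\sum_{k<n}\sigma^k=0$ on $J$ and so $n=\sum_{k<n}(1-\sigma^k)$.

Choose a Laurent monomial $t_0$ in $x,y$ with $|t_0|=-1$. Both $xt_0^n$ and $yt_0^d$ are powers of $f/x^d$, so
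\begin{equation}\label{expand}
x=t_0^{-n}(1+O(t_0^n)),\qquad y=t_0^{-d}(1+O(t_0^n)).
\end{equation}
Put $t_i=y$ for $1\le i\le d$. Then $t_i$ is a local parameter at $\W_i$ and $t_i^\sigma=\chi_it_i$, where $\chi_i=\zeta^{-1}$ for $i\ge1$, and $\chi_0$ is the $n$th root of unity with $\chi_0^d=\zeta$. A function is \emph{monic} if its expansion in $t_0$ has leading coefficient $1$.

A divisor $E$ is \emph{finite} if its support avoids $\infty$. We then write $\cl(E)\in J(K)$ for the class of $E-(\deg E)\infty$. The finite part of $\dv\phi$ is denoted by $\dv'\phi$. We say that $\phi\in R$ \emph{vanishes on} $E$ if $\phi=0$ or $\dv'\phi\ge E$. We put $\phi(\sum n_QQ)=\prod\phi(Q)^{n_Q}$. Weil reciprocity \cite[Ch.~III]{Serre} states that
\begin{equation}\label{weil}
\prod_{Q\in\CC(K)}(-1)^{\ord_Q\phi\cdot\ord_Q\psi}\bigl(\phi^{\ord_Q\psi}/\psi^{\ord_Q\phi}\bigr)(Q)=1.
\end{equation}
For monic functions with disjoint finite divisors it reads
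\begin{equation}\label{weilmonic}
\phi(\dv'\psi)=(-1)^{|\phi||\psi|}\psi(\dv'\phi).
\end{equation}

The \emph{reduced divisor} $D_\fa$ of $\fa\in J(K)$ is the effective finite divisor of least degree with class $\fa$. Minimality shows that $L(D_\fa)=K$, so $D_\fa$ is unique and contains no whole fibre of $x$. Its degree is at most $g$, and is less than $g$ exactly when $\fa$ lies on the theta divisor $\Theta$. Since $(2g-2)\infty$ is a canonical divisor, $\Theta=-\Theta$.

If $n=2$ we write $\iota$ for $\sigma$. The \emph{Mumford representation} of $\fa$ then consists of $U_\fa=\prod_{Q\in D_\fa}(x-x(Q))$, taken with multiplicities, and the unique polynomial $V_\fa$ of smaller degree such that $y-V_\fa$ vanishes on $D_\fa$. A polynomial in $x$ vanishes on $D_\fa$ if and only if $U_\fa$ divides it. The coefficients of $U_\fa$ and $V_\fa$ embed $J\setminus\Theta$ as a closed subvariety of an affine space \cite[Ch.~IIIa, \S\S1--2]{Tata2}.

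Return to arbitrary $n$. Let $B$ be an effective finite divisor of degree $m$, and let $\fb=\cl(B)$. Write $B=B^\circ+\sum_{i=1}^dm_i\W_i$, where $B^\circ$ avoids all $\W_i$. Put $u=\prod_{P\in B}(x-x(P))$. Let $\RR_B$ be the set of $r=(r_1,\dots,r_d)\in(K^*)^d$ such that
\begin{equation}\label{rad}
r_i^n=(-1)^{(n-1)(m+m_i)}\,(u/f^{m_i})(\alpha_i),\qquad
\prod_{i=1}^d(-1)^{m+m_i}r_i=y(B^\circ).
\end{equation}
We also put $m_0=-m$ and $r_0=1$.

\begin{lem}\label{radicals}
Suppose that $(1-\zeta)\fa=\fb$. Let $A$ be a degree zero divisor in the class $\fa$, with multiplicity $e_i$ at $\W_i$. There are a unique function $\eta$ and a unique $r\in\RR_B$ such that
\begin{equation}\label{eta}
\begin{gathered}
\dv\eta=B-m\infty+\sigma A-A,\\
\eta=r_i\chi_i^{e_i}t_i^{m_i}(1+O(t_i))\ \text{ at }\W_i\qquad(0\le i\le d).
\end{gathered}
\end{equation}
The tuple $r$ does not depend on the choice of $A$. The map $\fa\mapsto r$ is a bijection from the set of solutions of $(1-\zeta)\fa=\fb$ onto $\RR_B$.
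\end{lem}

\begin{proof}
The condition at $\W_0$ fixes the scalar in $\eta$, and the other conditions define $r$. The norm $\prod_{k<n}\eta^{\sigma^k}$ is a constant multiple of $u$. Its leading term at $\W_i$ is $(-1)^{(n-1)m_i}r_i^nt_i^{nm_i}$. The case $i=0$ shows that the norm is $(-1)^{(n-1)m}u$, and the cases $i\ge1$ give the first relation in \eqref{rad}.

Apply \eqref{weil} to $(\eta,y)$. The factor at $\infty$ is $(-1)^{md}\zeta^{-e_0}$, and the factor at $\W_i$ for $i\ge1$ is $(-1)^{m_i}r_i\zeta^{-e_i}$. Since $\deg A=0$, the remaining points contribute $\zeta^{e_0+\dots+e_d}/y(B^\circ)$. This gives the second relation.

Replacing $A$ by $A+\dv\phi$ replaces $\eta$ by $\eta\phi^\sigma/\phi$ and preserves $r$, because $(\phi^\sigma/\phi)(\W_i)=\chi_i^{\ord_{\W_i}\phi}$. Adding $\W_j-\W_k$ to $A$, for distinct $j,k\ge1$, preserves $\eta$ and multiplies $r_j$ by $\zeta$ and $r_k$ by $\zeta^{-1}$. These operations act transitively on $\RR_B$, so our map is surjective.

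If $A_1$ and $A_2$ give the same $r$, the quotient of the corresponding functions has norm $1$. By Hilbert's Theorem 90 we may move $A_2$ in its class so that the two functions coincide. Then $A_1-A_2$ is $\sigma$-invariant, and its multiplicities at all $\W_i$ are divisible by $n$. Hence it is pulled back from $\mathbb P^1$ and is principal.
\end{proof}

\section{Division by 2}\label{two}

In this section $n=2$ and $d=2g+1$. Let $\fb\ne0$ have Mumford representation $(U,V)$, and put
$$B=D_\fb,\qquad m=\deg U,\qquad W=(f-V^2)/U.$$
The elements of $\RR_B$ are the $2^{2g}$ tuples with
$$r_i^2=\begin{cases}(-1)^mU(\alpha_i)&\text{if }U(\alpha_i)\ne0,\\ (-1)^{m+1}/W(\alpha_i)&\text{if }U(\alpha_i)=0,\end{cases}$$
and with product prescribed by \eqref{rad}. Given $r\in\RR_B$, form for each $i$ the pair
\begin{equation}\label{pair}
\begin{cases}\bigl(r_i,\ r_iV(\alpha_i)/U(\alpha_i)\bigr)&\text{if }U(\alpha_i)\ne0,\\
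\bigl(0,\ r_iW(\alpha_i)\bigr)&\text{if }U(\alpha_i)=0.\end{cases}
\end{equation}
If $m$ is even, call this pair $(p_i,q_i)$ and put $\nu=m/2$. If $m$ is odd, call it $(q_i,p_i)$ and put $\nu=g-(m-1)/2$. In both cases $1\le\nu\le g$. Define
$$\mathbf p_j=\sum_{i=1}^{2g+1}\frac{p_i\alpha_i^j}{f'(\alpha_i)},\qquad
\mathbf q_j=\sum_{i=1}^{2g+1}\frac{q_i\alpha_i^j}{f'(\alpha_i)},$$
and, for $1\le l\le g+1$,
\begin{equation}\label{hkl}
h_{kl}=\begin{cases}\mathbf q_{\nu-k+l-1}&\text{if }1\le k\le\nu,\\ \mathbf p_{k-\nu+l-2}&\text{if }\nu<k\le g.\end{cases}
\end{equation}

Let us interpret these numbers in terms of the half $\fa$ that corresponds to $r$. Put $D=D_\fa$ and $e=\deg D\ge1$, and take $A=D-e\infty$ in Lemma \ref{radicals}. Then $e_i\in\{0,1\}$ for $i\ge1$. Along with $\eta$ consider
$$\tilde\eta=\eta\,\frac{y+V}{U}=\eta\,\frac{W}{y-V}.$$
Since $y+V$ vanishes on $\iota B$, both $\dv'\eta$ and $\dv'\tilde\eta$ are at least $\iota D-D$. Both functions have leading coefficient $(-1)^e$ at $\infty$, and $|\eta|=m$, $|\tilde\eta|=2g+1-m$. By \eqref{eta}, the value of $(\eta,\tilde\eta)$ at $\W_i$ is $(-1)^{e_i}$ times the pair \eqref{pair}.

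Of these two functions, let $\eta_+$ be the one with even pole order $2\nu$, and let $\eta_-$ be the other. Put
$$\psi_k=x^{\nu-k}\eta_-\quad(1\le k\le\nu),\qquad \psi_k=x^{k-\nu-1}\eta_+\quad(\nu<k\le g).$$
Then $|\psi_k|=2g+1-2k$ in the first range and $|\psi_k|=2k-2$ in the second. These orders are distinct, so the $\psi_k$ form a basis of the $g$-dimensional space
$$M=L\bigl(D-\iota D+(2g-1)\infty\bigr).$$
For a function $\psi$ regular at $\W_1,\dots,\W_{2g+1}$ put
$$\ell(\psi)=\sum_{i=1}^{2g+1}(-1)^{e_i}\frac{\psi(\W_i)}{f'(\alpha_i)}.$$
With this notation $h_{kl}=\ell(\psi_kx^{l-1})$.

\begin{lem}\label{orth}
\begin{itemize}
\item[(i)] $\ell(\psi_kx^jU_\fa)=0$ for $1\le k\le g$ and $0\le j\le g-e$.
\item[(ii)] $\ell(\psi_1V_\fa)=(-1)^{e+1}$, and $\ell(\psi_kV_\fa)=0$ for $k>1$.
\item[(iii)] $e\ge\nu$, and the matrix $H=(h_{kl})_{1\le k,l\le e}$ is invertible.
\end{itemize}
\end{lem}

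\begin{proof}
Let $\phi\in R$ vanish on $D$ and satisfy $|\phi|\le2g+1$. Then $\psi_k\phi\in R$ and $|\psi_k\phi|\le4g$. Hence $\psi_k\phi=F_0(x)+F_1(x)y$ with $\deg F_0\le2g$. This function vanishes at every $\W_i$ with $e_i=1$, so
$$\ell(\psi_k\phi)=\sum_iF_0(\alpha_i)/f'(\alpha_i).$$
By Lagrange interpolation the sum is the coefficient of $x^{2g}$ in $F_0$. It is zero unless $k=1$ and $|\phi|=2g+1$. In that case it equals $(-1)^e$ if $\phi$ is monic. Taking $\phi=x^jU_\fa$ gives (i). Taking $\phi=y-V_\fa$ gives (ii), since $\ell(\psi_ky)=0$.

For (iii), consider $M_0=L((2g-1)\infty-\iota D)\subset M$. It consists of the polynomials in $x$ of degree $<g$ divisible by $U_\fa$. Thus $\dim M_0=g-e$, and the pole orders occurring in $M_0$ are $2e,2e+2,\dots,2g-2$. If $e<g$, then $2e$ must be one of the $|\psi_k|$. So $e\ge\nu$ in all cases. Comparing pole orders, we see that $\psi_1,\dots,\psi_e$ span a complement of $M_0$. The injection
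\begin{equation}\label{parts}
M/M_0\longrightarrow H^0\bigl(\OO(D-\iota D)/\OO(-\iota D)\bigr)
\end{equation}
is bijective, because both sides have dimension $e$.

Suppose that $F\in K[x]$ has degree $<e$ and $\ell(\psi_kF)=0$ for all $k\le e$. We must show that $F=0$. For $\psi\in M$ the differential $\omega=\psi F\,dx/f$ is regular at $\infty$, since $\ord_\infty(dx/f)=4g-1$. Its residue at $\W_i$ is $2\psi(\W_i)F(\alpha_i)/f'(\alpha_i)$, and its other poles lie in $D$. The residue theorem gives
$$2\ell(\psi F)=-\sum_{Q\in\operatorname{supp}D}\epsilon_Q\Res_Q\omega,$$
where $\epsilon_Q=2$ if $Q=\iota Q$ and $\epsilon_Q=1$ otherwise. The right side vanishes for $\psi\in M_0$, and by assumption for $\psi_1,\dots,\psi_e$. So it vanishes on all of $M$.

By \eqref{parts} we may prescribe independently the values of $\psi$ at the Weierstrass points of $D$ and its polar parts, bounded by $D$, at the other points of $D$. It follows that $F$ vanishes on $D$. Hence $U_\fa$ divides $F$, and $F=0$.
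\end{proof}

We can now state the result.

\begin{thm}\label{main}
Let $\fb$ be any nonzero point of $J(K)$, and let $B=D_\fb$. For $r\in\RR_B$ let $e$ be the rank of the matrix \eqref{hkl}. Then $\Delta=\det(h_{kl})_{1\le k,l\le e}$ is nonzero, and the polynomials
\begin{align*}
U_r(x)&=\Delta^{-1}\det(xh_{kl}-h_{k,l+1})_{1\le k,l\le e},\\
V_r(x)&=\Delta^{-1}\det(xh_{kl}-h_{k,l+1})_{2\le k\le e,\ 1\le l\le e-1}
\end{align*}
form the Mumford representation of a point $\fa_r$ with $2\fa_r=\fb$. (An empty determinant equals $1$.) The map $r\mapsto\fa_r$ is a bijection from $\RR_B$ onto the set of all halves of $\fb$. Moreover, $e\ge\nu$.
\end{thm}

\begin{proof}
Let $\fa$ correspond to $r$ by Lemma \ref{radicals}, and let $e=\deg D_\fa$ as before. By Lemma \ref{orth}(i), each column of \eqref{hkl} after the $e$th is a combination of earlier ones. By part (iii), the rank is therefore $e$, and $\Delta\ne0$, $e\ge\nu$.

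Part (i) with $j=0$ says that $(h_{k,l+1})_{k,l\le e}=HC$, where $C$ is the companion matrix of $U_\fa$. Hence $U_r=\det(x-C)=U_\fa$.

By part (ii) and Cramer's rule, $(-1)^{e+1}\Delta V_\fa$ is the determinant of $H$ with its first row replaced by $(1,x,\dots,x^{e-1})$. For $l=e-1,\dots,1$, replace column $l+1$ by $x$ times column $l$ minus column $l+1$. This multiplies the determinant by $(-1)^{e-1}$ and turns the first row into $(1,0,\dots,0)$. Thus $V_r=V_\fa$.
\end{proof}

\begin{rem}
Let $\fb=(a,b)\in\CC(K)$. Then $\nu=g$, so $e=g$, which is \cite[Th.~2.5]{Z1}. Only the $q_i$ occur in \eqref{hkl}. They satisfy $q_i^2=a-\alpha_i$ and $\prod q_i=-b$, so they run through the tuples of \cite[Th.~3.2]{Z1}. For general $\fb$, Lemma \ref{orth} exhibits $U_\fa$ as a multiple orthogonal polynomial for two weights on the roots of $f$. Our formula for it is the classical expression of such a polynomial by moments.
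\end{rem}

\begin{ex}
Let $g=m=2$, and put $\Delta_{ij}=\mathbf q_i\mathbf p_j-\mathbf q_j\mathbf p_i$. If $\Delta_{01}\ne0$, then
$$U_r=x^2-\frac{\Delta_{02}}{\Delta_{01}}\,x+\frac{\Delta_{12}}{\Delta_{01}},\qquad
V_r=\frac{\mathbf p_0x-\mathbf p_1}{\Delta_{01}}.$$
If $\Delta_{01}=0$, then $\fa_r$ is the point $(\mathbf q_1/\mathbf q_0,\ 1/\mathbf q_0)$ of $\CC$.
\end{ex}

\section{Division by $1-\zeta$}\label{zeta}

Let $n$, $d$ and $B$ be arbitrary, as in Section \ref{divisors}. Fix $r\in\RR_B$ and put $B_k=\sum_{0\le j<k}\sigma^jB$. Write $[F]_{i,j}$ for the coefficient of $t_i^j$ in the expansion of $F$ at $\W_i$.

Given integers $w$ and $b$, put $(w_0,b_0)=(w,b)$ and $w_i=b_i=0$ for $i\ge1$. Let $\mathcal S(w,b)$ be the space of $(F_0,\dots,F_{n-1})\in R^n$ with $|F_k|\le w+km$ such that
\begin{gather}
F_k\text{ vanishes on }B_k\qquad(0\le k<n),\label{condB}\\
\sum_{k=0}^{n-1}r_i^{-k}\chi_i^{\,k(b_i-j)-m_i\binom k2}\,[F_k]_{i,\,km_i-w_i+l}=0
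\qquad(0\le i\le d,\ 0\le l<j<n).\label{condW}
\end{gather}
It depends on $b$ only modulo $n$.

Let $\fa$ be the solution that corresponds to $r$. Put $D=D_\fa$, $e=\deg D$ and $A=D-e\infty$. With $\eta$ as in \eqref{eta}, put $\eta_k=\prod_{0\le j<k}\eta^{\sigma^j}$. Then
\begin{equation}\label{etak}
\dv\eta_k=B_k-km\infty+\sigma^kA-A.
\end{equation}
By Galois theory the map
$$\Lambda:K(\CC)\otimes_{K(x)}K(\CC)\to K(\CC)^n,\qquad
\phi\otimes\psi\mapsto\bigl(\eta_k\phi\psi^{\sigma^k}\bigr)_{0\le k<n}$$
is bijective. Its source is the generic fibre of the vector bundle
$$\mathcal E(w,b)=x_*\OO\bigl((w-b)\infty-A\bigr)\otimes x_*\OO(b\infty+A)$$
on $\mathbb P^1$.

\begin{lem}\label{tensor}
$\Lambda$ maps $H^0(\mathcal E(w,b))$ onto $\mathcal S(w,b)$.
\end{lem}

\begin{proof}
We compute the image of each completed stalk. Over an unramified point of $\mathbb P^1$ the cover splits. The image is then the product over $k$ of the completions of $\eta_k\OO(\sigma^kA-A)=\OO(-B_k)$ along the fibre. This is condition \eqref{condB} on that fibre.

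Now fix $i$ and write $t,\chi$ for $t_i,\chi_i$. The group $1+tK[[t]]$ is uniquely $n$-divisible. So it is the product of its $\sigma$-invariants and the image of $\sigma-1$. By \eqref{eta} we can therefore write
$$\eta=r_it^{m_i}\varepsilon\,\lambda^\sigma/\lambda,\qquad
\varepsilon\in1+t^nK[[t^n]],\quad\ord\lambda=e_i.$$
The completed stalk consists of the sums
$$\sum_{j=0}^{n-1}\lambda t^{b_i-w_i}a_j\otimes\lambda^{-1}t^{j-b_i},\qquad a_j\in K[[t]].$$
The image of such a sum has components
$$F_k=r_i^k\chi^{m_i\binom k2}t^{km_i-w_i}\varepsilon^k\tilde F_k,\qquad
\tilde F_k=\sum_{j=0}^{n-1}\chi^{k(j-b_i)}t^ja_j.$$
By Fourier inversion, a tuple $(\tilde F_k)$ has this form if and only if all $\tilde F_k$ lie in $K[[t]]$ and $t^j$ divides $\sum_k\chi^{k(b_i-j)}\tilde F_k$ for $0\le j<n$. The first requirement is the bound on $|F_k|$ if $i=0$, and is \eqref{condB} at $\W_i$ if $i\ge1$. The second is \eqref{condW}, because $\varepsilon\equiv1\bmod t^n$.
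\end{proof}

The monomials in $x,y$ of degree $<n$ in $y$ form a basis of $R$ and have distinct pole orders. Let $\mu_j$ be the one with pole order $j$; it exists for every $j\ge2g$. Expand each $F_k$ in the $\mu_j$ with $j\le w+km$. Then \eqref{condB} and \eqref{condW} become a linear system, whose matrix we call $\mathbf M(w,b)$. Its entries are coefficients of local expansions of monomials, multiplied by powers of the $r_i$ and of $\zeta$. In particular, it is written down from $B$ and $r$ alone.

The matrix $\mathbf M(2g+n-1,g)$ has $\sum_k(g+n+km)$ columns. The number of its rows is
$$\sum_kkm+(d+1)\binom n2=\sum_k(g+n-1+km).$$
Let $\mathbf c_j$ be the column belonging to the coefficient of $\mu_j$ in $F_0$. Deleting $\mathbf c_{2g},\dots,\mathbf c_{2g+n-1}$ leaves a square matrix $\mathbf H$. Let $\boldsymbol\mu$ be the row that has $\mu_j$ in the position of each remaining $\mathbf c_j$, and $0$ elsewhere.

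\begin{thm}\label{super}
Let $B$ be any effective finite divisor and let $r\in\RR_B$. Let $D$ be the reduced divisor of the corresponding solution $\fa$ of $(1-\zeta)\fa=\cl(B)$.
\begin{itemize}
\item[(i)] We have $\det\mathbf H\ne0$ if and only if $\fa\notin\Theta$. In this case the functions
$$G_j=\frac1{\det\mathbf H}\det\begin{pmatrix}\mathbf H&\mathbf c_j\\ \boldsymbol\mu&\mu_j\end{pmatrix}\qquad(2g\le j<2g+n)$$
form a $K[x]$-basis of the ideal of $D$ in $R$. For every $B$ this case occurs for at least one $r$.
\item[(ii)] For arbitrary $r$, choose $(w,b)$ with $\mathcal S(w,b)\ne0$ and $w$ minimal. Then $0\le w\le2g$ and $\dim\mathcal S(w,b)=1$. So the signed maximal minors of any maximal independent set of rows of $\mathbf M(w,b)$ are the coefficients of a generator $(F_0,\dots,F_{n-1})$. At an unramified point $Q$,
$$\operatorname{mult}_QD=\min_{0\le k<n}\operatorname{mult}_{\sigma^kQ}\bigl(\dv'F_k-B_k\bigr).$$
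For $i\ge1$, the multiplicity of $\W_i$ in $D$ is the integer $0\le e_i<n$ with
$$\zeta^{e_i}=\bigl(r_iy^{m_i}F_0/F_1\bigr)(\W_i).$$
\end{itemize}
\end{thm}

\begin{proof}
(i) The kernel of $\mathbf H$ consists of the tuples in $\mathcal S(2g+n-1,g)$ with $|F_0|<2g$. If $\fa\in\Theta$, there are nonzero $\phi\in L((g-1)\infty-A)$ and $\psi\in L((g-1)\infty+A)$. Then $\Lambda(\phi\otimes\psi)$ is a nonzero tuple of this kind.

Let $\fa\notin\Theta$. Then $\OO((g-1)\infty-A)$ has no cohomology, so its direct image is $\OO(-1)^n$. Hence the first factor of $\mathcal E(2g+n-1,g)$ is trivial. The space of sections of the second factor is $L(D)=K$. By Lemma \ref{tensor}, the projection to $F_0$ is an isomorphism
$$\mathcal S(2g+n-1,g)\cong L\bigl((2g+n-1)\infty-D\bigr).$$
Since $L((2g-1)\infty-D)=0$, the matrix $\mathbf H$ is invertible. The function $G_j=\mu_j-\boldsymbol\mu\mathbf H^{-1}\mathbf c_j$ is the component $F_0$ of a solution, so it vanishes on $D$. Also $|G_j|=j$. The products $x^sG_j$ realize every pole order $\ge2g$ exactly once, and no smaller order occurs in the ideal of $D$. So they form a $K$-basis of this ideal.

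For the last claim, note that a nonzero finite-dimensional space $L(E)$ is not stable under multiplication by $1/y$. Hence $L(E-\W_i)\ne L(E)$ for some $i\ge1$. Starting from the $g$-dimensional space $L(A+(2g-1)\infty)$, we find $i_1,\dots,i_g$ with
$$L\bigl(A+(2g-1)\infty-\W_{i_1}-\dots-\W_{i_g}\bigr)=0.$$
Then $\fa-\cl(\W_{i_1}+\dots+\W_{i_g})$ is a solution outside $\Theta$.

(ii) Let $D'=D_{-\fa}$ and $e'=\deg D'$. Split both factors of $\mathcal E(w,b)$ into line bundles. By the minimality of $e'$ and $e$, the largest degrees that occur are $\lfloor(w-b-e')/n\rfloor$ and $\lfloor(b-e)/n\rfloor$. So $\mathcal S(w,b)\ne0$ exactly when the sum of these two integers is nonnegative. The least $w$ is therefore $e+e'$, and for it $b\equiv e\bmod n$. We may take $b=e$.

Each factor now has a one-dimensional space of sections, so it is the sum of $\OO$ and line bundles of negative degree. Thus $H^0(\mathcal E(w,b))$ is spanned by $\phi\otimes1$, where $\dv'\phi=D+D'$. By \eqref{etak},
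$$\dv'F_k-B_k=\sigma^kD+D',\qquad F_1/F_0=\eta.$$
Neither $D$ nor $D'$ contains a whole fibre of $x$. The two formulas follow from this and from \eqref{eta}.
\end{proof}

\begin{rem}
Theorems \ref{main} and \ref{super} can be applied to their own output. If $n$ is prime, then $n=\prod_{k=1}^{n-1}(1-\zeta^k)$ on $J$. So they divide any point by any power of $n$, by means of nested radicals.
\end{rem}

\section{Division by $N$}\label{secN}

We return to $n=2$ and fix an integer $N\ge3$ with $N\ne0$ in $K$. For $S,T\in J[N]$ let $\varphi_T$ and $\varphi_{S,T}$ be the monic functions with
$$\dv'\varphi_T=ND_T,\qquad\dv'\varphi_{S,T}=D_S+D_T-D_{S+T}.$$
Call a finite divisor \emph{admissible} if it is disjoint from all $D_T$ with $T\in J[N]$. Every $\fb\in J(K)$ is the class of an effective admissible divisor $B$, because complete linear systems of degree $2g$ have no base points. Fix such a $B$, of any degree $m$.

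Let $\RR_{B,N}$ be the set of families $(\rho_T)_{T\in J[N]}$ in $K^*$ with
$$\rho_S\rho_T=\varphi_{S,T}(B)\,\rho_{S+T}.$$
Multiplying these relations for $S=0,T,\dots,(N-1)T$ gives $\rho_T^N=\varphi_T(B)$. A family is determined by its values on a basis of $J[N]$. The next lemma shows that these $2g$ roots may be chosen freely.

\begin{lem}\label{radicalsN}
Let $N\fa=\fb$. Choose an admissible divisor $A$ with $\cl(A)=\fa$, and let $h$ be monic with $\dv'h=NA-B$. Then
$$\rho_T=(-1)^{|h|\deg D_T}\varphi_T(A)/h(D_T)$$
does not depend on $A$. The map $\fa\mapsto\rho$ is a bijection from the set of solutions of $N\fa=\fb$ onto $\RR_{B,N}$.
\end{lem}

\begin{proof}
Adding $\dv'\phi$ to $A$, with $\phi$ monic, multiplies $h$ by $\phi^N$. By \eqref{weilmonic} this preserves $\rho_T$. Since $\varphi_S\varphi_T=\varphi_{S,T}^N\varphi_{S+T}$, the same law gives
$$\rho_S\rho_T/\rho_{S+T}=\varphi_{S,T}(NA)/\varphi_{S,T}(NA-B)=\varphi_{S,T}(B).$$
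Any two elements of $\RR_{B,N}$ differ by a character of $J[N]$. Represent $S\in J[N]$ by an admissible divisor $A_S$ of degree $0$, and write $NA_S=\dv h_S$ with $h_S$ monic. Replacing $\fa$ by $\fa+S$ multiplies $\rho_T$ by $\varphi_T(A_S)/h_S(D_T)$. This is the divisor formula for the Weil pairing \cite{Howe}, which is perfect.
\end{proof}

Put $J^0=J\setminus\Theta$. Since $\Theta$ is irreducible, every unit on $J^0$ is constant. For $w\in J^0$ put $\xi_w=(y+V_w)/U_w$. The first $m$ terms of the sequence
\begin{equation}\label{seq}
1,\ \xi_w,\ x,\ x\xi_w,\ x^2,\ x^2\xi_w,\ \dots
\end{equation}
form a basis of $L(D_w+(m-1)\infty)$. If $B$ is disjoint from $D_w$, let $\delta_w(B)$ be the determinant of their restrictions to $B$, in a basis of $\OO_B$ that does not depend on $w$. If $B$ consists of distinct points, we may simply take the determinant of their values at these points.

The divisor $\dv'(y-V_w)-D_w$ is disjoint from $\iota D_w$. Otherwise $y-V_w$ would vanish on a fibre of $x$, and so be divisible in $R$ by some $x-a$. For $T\in J[N]\setminus\Theta$ we may therefore define
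\begin{equation}\label{weights}
\gamma_T=\frac{\varphi_T}{(y-V_T)^N}(\iota D_T)\in K^*,\qquad c_T=\gamma_T\,\delta_T(B)\,\rho_T.
\end{equation}

\begin{thm}\label{byN}
Let $\rho\in\RR_{B,N}$ correspond to the solution $\fa$ of $N\fa=\fb$. Put $c=\sum c_T$, where all sums run over $T\in J[N]\setminus\Theta$.
\begin{itemize}
\item[(i)] We have $c\ne0$ if and only if neither $\fa$ nor $\fb-\fa$ lies on $\Theta$. In this case
$$U_\fa=\frac1c\sum c_TU_T,\qquad V_\fa=\frac1c\sum c_TV_T.$$
\item[(ii)] For every $\fb$ and $B$ there is $\rho\in\RR_{B,N}$ with $c\ne0$.
\end{itemize}
\end{thm}

The proof needs two lemmas. If $z$ is a morphism to $J$, we write $\Theta[z]$ for the pullback of $\Theta$.

\begin{lem}\label{riemann}
There is a rational function $G(z,w)$ on $J\times J$ with divisor
$$(2N-1)\bigl(\Theta[w]-\Theta[z]\bigr)+\Theta[Nz+(N-1)w]-\Theta[(N-1)z+Nw]$$
and with the following property. Let $\Phi$ be a function on $J$ with divisor $\sum_{k=1}^3\Theta[z+v_k]-3\Theta$, where $v_1+v_2+v_3=0$. If $z$ and $(N-1)z$ lie outside $\Theta$, then
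\begin{equation}\label{mean}
\Phi(z)=\sum_{T\in J[N]\setminus\Theta}G(z,T)\,\Phi(T).
\end{equation}
\end{lem}

\begin{proof}
Consider the abelian variety
$$X=\{(z_0,\dots,z_{2N})\in J^{2N+1}\mid Nz_0+z_1+\dots+z_{2N}=0\}\cong J^{2N}.$$
Since $\Theta$ is symmetric, the theorem of the cube \cite[\S6]{AV} shows that $z\mapsto\Theta[z]$ defines a quadratic form $\operatorname{Hom}(X,J)\to\operatorname{Pic}X$. Let $\beta$ be its polar form. In $\operatorname{Pic}X$ we have
$$\sum_{k=1}^{2N}\bigl(\Theta[z_k+z_0]-\Theta[z_k]\bigr)=2N\Theta[z_0]+\beta(-Nz_0,z_0)=0.$$
Let $\mathcal G$ be a function whose divisor is the left side. It is a nonzero constant on the subvariety $z_0=0$, and we normalize this constant to $1$.

The maps $\pi_1=(z_k)_{k\ge1}$ and $\pi_2=(z_k+z_0)_{k\ge1}$ from $X$ to $J^{2N}$ are exchanged by the involution $(z_0,z_k)\mapsto(-z_0,z_k+z_0)$. Both are \'etale isogenies, and $\ker\pi_1=J[N]\times\{0\}$. Let $\mathcal G_T$ be the translate of $\mathcal G$ by $(T,0)$. The trace $\sum_T\mathcal G_T$ descends through $\pi_1$. Its poles on $J^{2N}$ are bounded by the principal polarization $\boldsymbol\Theta=\sum_k\operatorname{pr}_k^*\Theta$. Hence it is a constant $\kappa$.

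We claim that $\kappa\ne0$. The divisor of $\mathcal G_T/\mathcal G$ is pulled back by $\pi_2$, so this function is an eigenvector for $\ker\pi_2$. If $S$ and $T$ give the same character, then $\mathcal G_S/\mathcal G_T$ descends through $\pi_2$. The translates of $\boldsymbol\Theta$ by $(S,\dots,S)$ and $(T,\dots,T)$ are then linearly equivalent, so $S=T$. Thus the $\mathcal G_T$ are linearly independent, which proves the claim.

Put $v_k=0$ for $k>3$, and define $j_v:J\times J\to X$ by
$$z_0=w-z,\qquad z_k=z+v_k\quad(1\le k<2N),\qquad z_{2N}=-(N-1)z-Nw.$$
Let $G=\kappa^{-1}j_0^*\mathcal G$; it has the stated divisor. The functions $j_v^*\mathcal G$ and $\kappa G(z,w)\Phi(w)/\Phi(z)$ have the same divisor and both equal $1$ on the diagonal, so they coincide. Translating $w$ by $T$ changes only $z_0$. Therefore
$$\sum_{T\in J[N]}G(z,w+T)\,\Phi(w+T)=\Phi(z).$$
If $z,(N-1)z\notin\Theta$, each summand is regular at $(z,0)$. Those with $T\in\Theta$ vanish there, because $2N-1>3$.
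\end{proof}

We shall compute divisors in families. Let $D,E$ be families of finite divisors over a smooth variety $Y$, disjoint over its generic point. Let $\langle D,E\rangle$ be the direct image on $Y$ of their intersection in $\CC\times Y$. This divisor is symmetric and biadditive, and $\langle\iota D,\iota E\rangle=\langle D,E\rangle$. For a family of monic functions $\phi$, and for families of points $w\in J^0$ and of effective finite divisors $B$, we have
\begin{equation}\label{families}
\dv\phi(E)=\langle\dv'\phi,E\rangle,\qquad
\dv\delta_w(B)=\Theta[w-\cl(B)]-\langle D_w,B\rangle,
\end{equation}
whenever the right sides are defined. The first formula gives the divisor of a norm. For the second, note that the map
$$L(D_w+(m-1)\infty)\to\OO(D_w)|_B$$
computes the cohomology of $\OO(D_w+(m-1)\infty-B)$, which has degree $g-1$. By the determinantal description of the theta divisor, its determinant has divisor $\Theta[w-\cl(B)]$. To get $\delta_w(B)$ we divide by the determinant of $\OO_B\to\OO(D_w)|_B$, whose divisor is $\langle D_w,B\rangle$.

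\begin{lem}\label{coords}
If $z,(N-1)z\notin\Theta$, then, summing over $T\in J[N]\setminus\Theta$,
$$\sum G(z,T)=1,\qquad\sum G(z,T)U_T=U_z,\qquad\sum G(z,T)V_T=V_z.$$
\end{lem}

\begin{proof}
For distinct finite points $P,Q$ consider the following function of $w\in J^0$:
$$\Phi(w)=\delta_w(P+Q)\,U_w(P+Q)=U_w(P)\,(y+V_w)(Q)-U_w(Q)\,(y+V_w)(P).$$
Since $\delta_w(P)=1$, formula \eqref{families} gives $\langle D_w,P\rangle=\Theta[w-P]$. It then shows that the divisor of $\Phi$ on $J^0$ is
$$\Theta[w-P-Q]+\langle\iota D_w,P+Q\rangle=\Theta[w-P-Q]+\Theta[w+P]+\Theta[w+Q].$$
Units on $J^0$ are constant, so by the theorem of the square $\Phi$ is as in Lemma \ref{riemann}. Thus \eqref{mean} holds for all $P\ne Q$, and it is an identity in $R\otimes_KR$. Compare the coefficients of $y(Q)$ and of $x(Q)^g$. In $\Phi(w)$ they are $U_w(P)$ and $-(y+V_w)(P)$, and the three formulas follow.
\end{proof}

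\begin{proof}[Proof of Theorem \ref{byN}]
We show that the $c_T$ are proportional to the $G(\fa,T)$. Below, $T$ always lies in $J[N]\setminus\Theta$.

\emph{Step 1: we may assume that $m\ge2g$.} Add to $B$ a general fibre $P+\iota P=\dv'(x-a)$. Then $h$ is divided by $x-a$, so $\rho_T$ is multiplied by $(-1)^gU_T(a)$. To compute the new $\delta_T$, use $1$, $\xi_T$ and the first $m$ terms of \eqref{seq} multiplied by $x-a$. The matrix becomes block triangular. So, up to a factor independent of $T$, the number $\delta_T$ is multiplied by $\xi_T(\iota P)-\xi_T(P)=-2y(P)/U_T(a)$. Hence all $c_T$ are multiplied by the same nonzero constant.

\emph{Step 2: a formula for $G$.} Let $Y$ be the variety of triples $(z,w,B)$, where $z,w\in J^0$ and $B$ is an effective finite divisor of degree $m$ with $\cl(B)=N(z+w)$. Since $m\ge2g$, it is a bundle of affine spaces over $J^0\times J^0$. So it is smooth and irreducible, and its units are constant. Let $F$ be monic with $\dv'F=N(D_z+D_w)-B$. Put
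$$\Gamma_w=\delta_w(B)\,U_w(B)\,\frac{F}{(y-V_w)^N}(\iota D_w),$$
and define $\Gamma_z$ by exchanging $z$ and $w$. Recall that $\dv'(y-V_w)-D_w$ never meets $\iota D_w$. By \eqref{families},
\begin{align*}
\dv\Gamma_w&=\Theta[w-\cl(B)]-\langle D_w,B\rangle+\langle D_w+\iota D_w,B\rangle+\langle ND_z-B,\iota D_w\rangle\\
&=\Theta[Nz+(N-1)w]+N\langle D_z,\iota D_w\rangle.
\end{align*}
The last term is symmetric in $z$ and $w$. So $\Gamma_w/\Gamma_z$ and $G$ have the same divisor on $Y$, and their quotient is constant.

\emph{Step 3: general $\fa$ and $B$.} Let $Z$ be the smooth irreducible variety of pairs $(z,B)$, where $z\in J$ and $B$ is effective and admissible of degree $m$ with $\cl(B)=Nz$. At a general point of $Z$ we have $z,(N-1)z\notin\Theta$, the divisor $D_z$ is admissible, and $B$ avoids $D_z+\iota D_z$. Take $A=D_z$ in Lemma \ref{radicalsN} and $w=T$ in Step 2, so that $F=h\varphi_T$. Up to a nonzero factor independent of $T$, the number $G(z,T)$ then equals
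$$\gamma_T\,\delta_T(B)\cdot\frac{U_T(B)\,h(\iota D_T)}{\varphi_T(\iota D_z)}.$$
By \eqref{weilmonic},
\begin{gather*}
h(D_T)\,h(\iota D_T)=U_T(D_z)^N/U_T(B),\\
\varphi_T(D_z)\,\varphi_T(\iota D_z)=U_z(D_T)^N=(-1)^{gN}U_T(D_z)^N.
\end{gather*}
So the fraction above equals $(-1)^{gN}\varphi_T(D_z)/h(D_T)=(-1)^{gm}\rho_T$. Hence $c_T/G(z,T)$ does not depend on $T$ at a general point of $Z$.

\emph{Step 4: arbitrary $\fa$ and $B$.} Work near a given point $(\fa,B)$ of $Z$, with a local basis of the family $\OO_B$. The divisor $A$ of Lemma \ref{radicalsN} can be chosen in an algebraic family near this point, using a local section of $\operatorname{Sym}^{2g}\CC\to J$. So $\rho_T$ is a unit there. By \eqref{families}, $c_T$ is regular with divisor $\Theta[Nz-T]$.

Let $s$ be a local equation of $(2N-1)\Theta[z]+\Theta[(N-1)z]$. Then $s\,G(z,T)$ also has divisor $\Theta[Nz-T]$. Therefore
$$c_T=\varepsilon\,s\,G(z,T)$$
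with a unit $\varepsilon$, which is independent of $T$ by Step 3. Lemma \ref{coords} now gives the identities of regular functions
$$c=\varepsilon s,\qquad\sum c_TU_T=c\,U_z,\qquad\sum c_TV_T=c\,V_z,$$
the last two on the set where $z\notin\Theta$. Since $(N-1)\fa=\fb-\fa$, this proves (i).

For (ii), apply \eqref{mean} with $v=(\fb,-\fb,0)$. As $\Phi\ne0$, there is $T\in J[N]\setminus\Theta$ with $\Phi(T)\ne0$. Then $T-\fb\notin\Theta$, so $c_T\ne0$. As $\rho$ runs through $\RR_{B,N}$, the vector $(c_T)$ is multiplied by all characters of $J[N]$. By Fourier inversion the resulting sums cannot all vanish.
\end{proof}

The solutions with $c=0$ can be obtained from one with $c\ne0$ by adding torsion points. They can also be read off from the same formula. For general points $P_1,\dots,P_g$ of $\CC$, apply Theorem \ref{byN} to the divisor $B+N\sum P_j$ and the radicals $\rho_T\prod_j\varphi_T(P_j)$. By Lemma \ref{radicalsN} these radicals correspond to $\fa+\sum P_j$. This is a general point of $J$, so the denominator is nonzero. We get polynomials $\mathcal U,\mathcal V$ in $x$ whose coefficients are explicit rational functions on $\CC^g$.

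\begin{cor}\label{rest}
Let $\rho\in\RR_{B,N}$ be arbitrary, with corresponding solution $\fa$. Let $k\ge0$ be the least integer such that all coefficients of $\mathcal U$ and $\mathcal V$ are regular at the generic point of $\CC^k\times\{\infty\}^{g-k}$. Then $\deg U_\fa=g-k$, and on this subvariety
$$U_\fa=\mathcal U\Big/\prod_{j=1}^k\bigl(x-x(P_j)\bigr),\qquad V_\fa\equiv\mathcal V\pmod{U_\fa}.$$
\end{cor}

\begin{proof}
The Mumford coordinates embed $J^0$ as a closed subvariety of an affine space. So the coefficients are all regular at a point of $\CC^g$ exactly when $\fa+\sum P_j\notin\Theta$ there. For $k\le g-\deg D_\fa$ and general $P_1,\dots,P_k$, the divisor $D_\fa+P_1+\dots+P_k$ is reduced. Its class lies outside $\Theta$ exactly when $k=g-\deg D_\fa$. For this $k$ the pair $(\mathcal U,\mathcal V)$ restricts to its Mumford representation, which gives both formulas.
\end{proof}

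\begin{ex}
If $B=P$ is a single admissible point, then $\delta_T(B)=1$ and $c_T=\gamma_T\sqrt[N]{\varphi_T(P)}$.

Take $g=1$ and $N=3$. For a finite flex $T=(x_T,y_T)$, the function $\varphi_T$ is the equation of the tangent at $T$, normalized so that $y$ has coefficient $1$. Here $\gamma_T=1/(4y_T^2)$. If $6P\ne0$, the nine points $P/3$ are therefore the barycentres, in the affine plane, of the eight finite flexes with masses $\rho_T/y_T^2$. The cube roots $\rho_T=\sqrt[3]{\varphi_T(P)}$ run through the nine families in $\RR_{P,3}$.
\end{ex}

\end{document}
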